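\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\lm}{\lambda}
\newcommand{\Lm}{\Lambda}
\newcommand{\upa}{{\uparrow}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{teo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{sled}{Corollary}
\newtheorem{usl}{Condition}
\newtheorem*{problem}{Problem}

\title{A short proof of Shchigolev's splitting theorem\\
for irreducible representations\\ of the symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shchigolev derived the finite basis property for certain classes of
irreducible representations of the symmetric groups from a theorem on
the splitting of extensions. We give a short proof of that theorem by
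restricting and inducing a permutation module. The proof replaces the
quadratic bound in the theorem by a linear one.
\end{abstract}

\section{Introduction}\label{s:intro}

This note concerns the main theorem of~\cite{Sh1}, and we begin with
the notation of that paper. Fix an algebraically closed field $K$ of
characteristic $p>0$ and a $K$-space $E$ with basis $v_1,\ldots,v_n$,
where $n\ge2$. The symmetric group $G(r)$ permutes the factors of
$E^{\otimes r}$. We write $\Lm_r^+$ for the set of partitions
$\lm=(\lm_1,\ldots,\lm_n)$ of $r$ with at most $n$ nonzero parts,
call $\lm$ \emph{degenerate} if $\lm_n=0$, and put
$\lm+(k^n)=(\lm_1+k,\ldots,\lm_n+k)$. The Specht module $S^\lm$ is a
submodule of $E^{\otimes r}$. If $\lm$ is $p$-regular, that is, no $p$
of its nonzero parts are equal, then $S^\lm$ has a unique maximal
submodule $P^\lm$, and $D^\lm=S^\lm/P^\lm$.

Let $\omega=\sum_{\sigma\in G(n)}\sgn(\sigma)\,
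v_{\sigma(1)}\otimes\cdots\otimes v_{\sigma(n)}$.
For a submodule $V$ of $E^{\otimes r}$, let $V\upa$ be the
$KG(r+n)$-module generated by $V\otimes\omega$. One regards the
elements of $P^\lm$ as relations of $D^\lm$, and the elements of
$P^\lm\upa$ as their consequences. The finite basis problem then reads
as follows.

\begin{problem}
Let $\lm\in\Lm_r^+$ and let $\lm+(1^n)$ be $p$-regular. Is
$P^{\lm+((k-1)^n)}\upa=P^{\lm+(k^n)}$ for all large $k$?
\end{problem}

Shchigolev answered this affirmatively under a condition on tilting
modules, which involves an integer $a$ and is recalled below as
Condition~\ref{usl:1}. The answer rests on his main
theorem~\cite[Theorem~1]{Sh1}: under this condition, all extensions
between $D^{\lm+(k^n)}$ and a module $D^\mu$ with degenerate $\mu$
split as soon as
\begin{equation}\label{eq:old}
k\ge\frac{r^2}{n}+(2r+1)a+a^2n.
\end{equation}
In Sections~\ref{s:prel} and~\ref{s:main} we prove this theorem in the
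larger range
\begin{equation}\label{eq:new}
k>r+an-\lm_n.
\end{equation}

The proof in~\cite{Sh1} starts from the structure of the algebra
$\End_{GL_n(K)}E^{\otimes r}$. It matches the idempotents of this
algebra with irreducible modules by means of Weyl modules and the
kernel intersection theorem, and chooses them compatibly for all $r$.
It then constructs a complement from a product of $r+an+1$ elements
with disjoint supports, which is the source of the quadratic bound.
We use none of these constructions. Our argument is that a nonsplit
extension would be a subquotient of the module obtained by restricting
a permutation module to a subgroup and inducing it back, and the
dominance order forbids this. The only outside results needed are the
four standard facts listed in Section~\ref{s:prel}.

Restriction and induction are familiar tools for estimating $\Ext^1$
over symmetric groups. They are applied one node at a time, together
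with the modular branching rules, in~\cite{KS}, \cite{Sh2}
and~\cite[Section~3]{Sh3}. For $p>2$ these papers give more precise
information than ours in two special cases: two-part
partitions~\cite{KS} and partitions in the fundamental
alcove~\cite{Sh2,Sh3}. Here we remove many nodes at once and need no
modular branching rules.

The last two sections play no part in the proof of the main theorem.
They recover its applications in~\cite{Sh1}: Section~\ref{s:ex} treats
the two special cases just named, and Section~\ref{s:fb} deduces the
finite basis property.

\section{Preliminaries}\label{s:prel}

All modules are finite dimensional. For $m\le R$, the group $G(m)$ is
the subgroup of $G(R)$ fixing $m+1,\ldots,R$. For a finite sequence
$\bt$ of nonnegative integers with sum $r$, let $M^\bt$ be the
permutation module of $G(r)$ on the cosets of the Young subgroup
$G(\bt_1)\times G(\bt_2)\times\cdots$. If $\bt$ has length $n$, then
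$M^\bt$ is the $\bt$-weight space of the $GL_n(K)$-module
$E^{\otimes r}$. For two sequences with the same sum,
$\al\trianglerighteq\bt$ means that
$\al_1+\cdots+\al_i\ge\bt_1+\cdots+\bt_i$ for all $i$.
We take the following facts as known.

\begin{enumerate}
\item\label{f:tilt}
Every indecomposable direct summand of the $GL_n(K)$-module
$E^{\otimes r}$ is isomorphic to an indecomposable tilting module
$P(\al)$ with $\al\in\Lm_r^+$. The partition $\al$ is the highest
weight of $P(\al)$: it is a weight, and $\al\trianglerighteq\bt$ for
every weight $\bt$ (see~\cite[Section~1]{Do}).

\item\label{f:sw}
The natural map $KG(r)\to\End_{GL_n(K)}E^{\otimes r}$ is surjective
(Schur--Weyl duality, see~\cite{DP}).

\item\label{f:dom}
The modules $D^\nu$, for $p$-regular partitions $\nu$ of $r$ with any
number of parts, are the irreducible $KG(r)$-modules, and they are
self-dual. The module $D^\nu$ is a composition factor of $M^\nu$, and
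it is a composition factor of $M^\bt$ only if $\nu\trianglerighteq\bt$
(see~\cite[Theorems~11.5 and~12.1]{Ja}). Here $\bt$ need not be a
partition, because sorting $\bt$ preserves $M^\bt$ up to isomorphism
and does not decrease any partial sum.

\item\label{f:idem}
If $e$ is a primitive idempotent of a finite dimensional algebra $A$,
then $eAe$ is a local ring, and up to isomorphism there is just one
irreducible module $D$ with $eD\ne0$. Thus $eX\ne0$ precisely when $D$
is a composition factor of $X$.
\end{enumerate}

The next lemma is a weak form of the well known correspondence between
tilting modules and irreducible $KG(r)$-modules; see~\cite{Ma},
\cite{BK}, \cite[Lemma~2]{Sh1} and the recent account in~\cite{Co}.
We prove it directly from the facts above.

\begin{lemma}\label{l:1}
Let $\nu\in\Lm_R^+$ be $p$-regular, let $1\le m\le R$, and let $y$ be
a primitive idempotent of $KG(m)$ with $yD^\nu\ne0$. Then
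$yE^{\otimes m}\cong P(\al)$ for some $\al\in\Lm_m^+$ with
$\al_n\le\nu_n$, and $P(\nu)$ is a direct summand of
$P(\al)\otimes E^{\otimes R-m}$.
\end{lemma}

\begin{proof}
Write $y$ as a sum of orthogonal primitive idempotents of $KG(R)$, and
let $e$ be one of them with $eD^\nu\ne0$. The $\bt$-weight space of
$eE^{\otimes R}$ is $eM^\bt$. By facts~\ref{f:dom} and~\ref{f:idem},
the module $eE^{\otimes R}$ is therefore nonzero with highest
weight~$\nu$. It is a direct summand of
$yE^{\otimes R}=(yE^{\otimes m})\otimes E^{\otimes R-m}$, so
$yE^{\otimes m}$ is nonzero too.

By fact~\ref{f:sw}, the endomorphism rings of $eE^{\otimes R}$ and
$yE^{\otimes m}$ are quotients of the local rings $eKG(R)e$ and
$yKG(m)y$. Hence both modules are indecomposable, and
fact~\ref{f:tilt} gives $eE^{\otimes R}\cong P(\nu)$ and
$yE^{\otimes m}\cong P(\al)$ for some $\al$. Every weight of $P(\al)$
has last entry at least $\al_n$. The same then holds for
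$P(\al)\otimes E^{\otimes R-m}$, whence $\nu_n\ge\al_n$.
\end{proof}

\section{Restriction and induction}\label{s:main}

The main step involves only the symmetric group.

\begin{lemma}\label{l:2}
Let $\mu,\nu\in\Lm_R^+$ be $p$-regular and let
$0\to D^\nu\to M\to D^\mu\to0$ be a nonsplit exact sequence of
$KG(R)$-modules. Suppose that $m\le R$ and that some idempotent
$y\in KG(m)$ satisfies $yD^\nu=0$ and $yD^\mu\ne0$. Then
$\nu_n\le\mu_n+m$.
\end{lemma}

\begin{proof}
Let $H\cong G(R-m)$ be the subgroup of $G=G(R)$ fixing each of
$1,\ldots,m$. It commutes with $y$. Multiplying the exact sequence by
$y$, we get an isomorphism of $KH$-modules $yM\cong yD^\mu$.

Since the sequence does not split, $D^\nu$ is the only maximal
submodule of $M$. It does not contain $yM$, so $yM$ generates $M$.
Thus $M$ is a quotient of $\Ind_H^G(yD^\mu)$. As $yD^\mu$ is a
subquotient of $\Res_HM^\mu$ and induction is exact, $D^\nu$ is a
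composition factor of $\Ind_H^G\Res_HM^\mu$.

Group the basis tensors of $M^\mu$ according to their first $m$
factors. This decomposes $\Res_HM^\mu$ into a direct sum of modules
$M^\bt$ with $\bt_1+\cdots+\bt_n=R-m$ and $\bt_i\le\mu_i$ for all $i$.
By transitivity of induction,
$\Ind_H^GM^\bt\cong M^{(\bt_1,\ldots,\bt_n,1^m)}$.
So fact~\ref{f:dom} gives, for one of these $\bt$,
$$
R-\nu_n=\nu_1+\cdots+\nu_{n-1}\ge\bt_1+\cdots+\bt_{n-1}
=R-m-\bt_n\ge R-m-\mu_n.
$$
This is the required inequality.
\end{proof}

For $1\le m\le R$, let us call $\nu\in\Lm_R^+$ \emph{$m$-separated} if
there is no degenerate $\al\in\Lm_m^+$ such that $P(\nu)$ is a direct
summand of $P(\al)\otimes E^{\otimes R-m}$.

\begin{teo}\label{t:1}
Let $\mu,\nu\in\Lm_R^+$ be $p$-regular. If $\mu$ is degenerate, $\nu$
is $m$-separated and $\nu_n>m$, then every $KG(R)$-module of length
$2$ with composition factors $D^\nu$ and $D^\mu$ is decomposable.
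\end{teo}

\begin{proof}
Suppose that such a module $M$ is indecomposable. The irreducible
modules are self-dual, so we may assume that $D^\nu$ is the submodule
and $D^\mu$ the quotient. Choose a primitive idempotent $y\in KG(m)$
with $yD^\mu\ne0$. Lemma~\ref{l:1}, applied to $\mu$, shows that
$yE^{\otimes m}\cong P(\al)$ with $\al$ degenerate. Since
$\nu_n>\mu_n+m$, Lemma~\ref{l:2} gives $yD^\nu\ne0$. Now
Lemma~\ref{l:1}, applied to $\nu$, shows that $P(\nu)$ is a direct
summand of $P(\al)\otimes E^{\otimes R-m}$. This is a contradiction.
\end{proof}

In our terms, the hypothesis imposed on $\lm\in\Lm_r^+$ in~\cite{Sh1}
is the following.

\begin{usl}\label{usl:1}
For some integer $a$ with $r+an\ge1$, all the partitions $\lm+(k^n)$
with $k\ge a$ are $(r+an)$-separated.
\end{usl}

\begin{sled}\label{c:1}
Let $\lm\in\Lm_r^+$ satisfy Condition~\ref{usl:1} with the integer
$a$, and let $\lm+(1^n)$ be $p$-regular. If $k$
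satisfies~\eqref{eq:new} and $\mu\in\Lm_{r+kn}^+$ is degenerate and
$p$-regular, then every $KG(r+kn)$-module of length $2$ with
composition factors $D^{\lm+(k^n)}$ and $D^\mu$ is decomposable.
Moreover, \eqref{eq:old} implies~\eqref{eq:new}, so this
includes~{\rm\cite[Theorem~1]{Sh1}}.
\end{sled}

\begin{proof}
No $p$ of the $n$ entries of $\lm$ coincide, so every partition of the
form $\lm+(j^n)$ is $p$-regular. Put $m=r+an$ and $\nu=\lm+(k^n)$.
Inequality~\eqref{eq:new} says that $\nu_n>m$. It implies $r+kn>m$,
that is, $k>a$. Hence Theorem~\ref{t:1} applies.

To compare the bounds, observe that by Lemma~\ref{l:1} a degenerate
$p$-regular partition is never $m$-separated. The partition
$\lm+(j^n)$ with $j=-\lm_n$ is degenerate, so Condition~\ref{usl:1}
forces $\lm_n+a\ge1$. Consequently $m\ge n(\lm_n+a)\ge n$. The
right-hand side of~\eqref{eq:old} equals $a+m^2/n$, and
$a+m^2/n\ge a+m>m-\lm_n$.
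\end{proof}

\section{Examples}\label{s:ex}

{\bf Example 1.}
Let $n<p$. A partition $\nu$ lies in the \emph{fundamental alcove} if
$\nu_1-\nu_n\le p-n$. As in~\cite{Sh1}, we use the following result of
Mathieu~\cite[Lemma~12(2)]{Ma}: if $\al$ is outside the alcove, then
so is the highest weight of every indecomposable summand of
$P(\al)\otimes E$.

If $m>(n-1)(p-n)$, then every degenerate $\al\in\Lm_m^+$ is outside
the alcove, because $\al_1-\al_n=\al_1\ge m/(n-1)>p-n$. Hence every
partition of $R\ge m$ in the alcove is $m$-separated, and
Condition~\ref{usl:1} holds throughout the alcove. With the least such
$m$, Theorem~\ref{t:1} applies whenever $\nu_n\ge(n-1)(p-n)+2$. This
is~\cite[Theorem~2]{Sh1}, which needed a separate proof there.

\medskip\noindent
{\bf Example 2.}
Let $n=2$, let $\nu\in\Lm_R^+$, and let $q$ be a power of $p$ with
$\nu_1-\nu_2<q-1$. We claim that $\nu$ is $m$-separated whenever
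$q-1\le m\le R$. Thus every two-part partition satisfies
Condition~\ref{usl:1}, and for $p$-regular $\nu$ Theorem~\ref{t:1}
applies whenever $\nu_2\ge q$. The claim is checked in~\cite{Sh1} by a
case analysis of $p$-adic digits. We use instead the classical fact
that the Steinberg module is free over a finite unipotent subgroup,
and we include its verification.

For $t\in\mathbb F_q$, define $u_t\in GL_2(K)$ by $u_tv_1=v_1$ and
$u_tv_2=v_2+tv_1$. These elements form a $p$-group $U$. The algebra
$KU$ is local, and its only minimal ideal is spanned by
$z=\sum_tu_t$. Recall that $\sum_tt^j$ equals $0$ for $0\le j<q-1$ and
equals $-1$ for $j=q-1$.

Let $W$ be the $(q-1)$th symmetric power of $E$. It has dimension $q$,
and $zv_2^{q-1}=-v_1^{q-1}\ne0$. Hence $W\cong KU$ as a $KU$-module,
and in particular $W$ is indecomposable. Since
$\binom{q-1}{i}\equiv(-1)^i\pmod p$, the projection
$E^{\otimes q-1}\to W$ is bijective on the symmetric tensors, so it
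splits. Thus $W\cong P((q-1,0))$.

The only degenerate partition of $m$ is $(m,0)$. It is the highest
weight of $W\otimes E^{\otimes m-q+1}$, so $P((m,0))$ is a summand of
this free $KU$-module. Therefore every nonzero summand of
$P((m,0))\otimes E^{\otimes R-m}$ is free over $KU$ and is not
annihilated by $z$.

On the other hand, $z$ annihilates $P(\nu)$. Indeed, for a vector
$w\in P(\nu)$ of weight $\bt$ we have $u_tw=\sum_{j\ge0}t^jw_j$, where
$w_j\in P(\nu)$ has weight $\bt+(j,-j)$. The set of weights of
$P(\nu)$ is stable under interchanging the two entries, so all entries
lie between $\nu_2$ and $\nu_1$. Hence only $j\le\nu_1-\nu_2<q-1$
occur, and $zw=0$. This proves the claim.

\medskip\noindent
{\bf Note.}
The inequality $\nu_n>m$ in Theorem~\ref{t:1} cannot be weakened to
$\nu_n\ge m$. For $p=3$ and $n=2$ the partition $(2,2)$ is
$2$-separated by Example~2, while $S^{(2,2)}$ is indecomposable of
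length $2$ with composition factors $D^{(2,2)}$ and $D^{(4,0)}$.

\section{Finite basis property}\label{s:fb}

We recall the description of Specht modules
from~\cite[Sections~4 and~11]{Ja}. Give $E^{\otimes R}$ the bilinear
form for which the tensors $v_{i_1}\otimes\cdots\otimes v_{i_R}$ are
orthonormal. For a tableau $t$ of shape $\nu\in\Lm_R^+$, let
$\kappa_t$ be the signed sum of its column stabilizer. Put
$e_t=\kappa_t(v_{i_1}\otimes\cdots\otimes v_{i_R})$, where $i_s$ is
the row of $t$ containing $s$. Then $e_t$ generates $S^\nu$, and
$\kappa_tu=\langle u,e_t\rangle e_t$ for all $u\in M^\nu$. For
$p$-regular $\nu$ we have $P^\nu=S^\nu\cap(S^\nu)^\perp$. In this case
$e_t\notin P^\nu$, so $\kappa_tu=e_t$ for some $u\in S^\nu$, and
therefore
\begin{equation}\label{eq:kappa}
\kappa_tD^\nu\ne0.
\end{equation}

\begin{teo}\label{t:2}
If $\nu\in\Lm_R^+$ is $p$-regular and $m$-separated and $\nu_n>m$,
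then $P^{\nu-(1^n)}\upa=P^\nu$.
\end{teo}

\begin{proof}
Put $\gamma=\nu-(1^n)$. Define
$\iota:E^{\otimes R-n}\to E^{\otimes R}$ by $\iota(f)=f\otimes\omega$.
Its adjoint $\pi$ is given by
$\pi(f\otimes w_1\otimes\cdots\otimes w_n)=\det(w_1,\ldots,w_n)f$.
The composite $\iota\pi$ is the action of the signed sum $c$ of all
permutations of $R-n+1,\ldots,R$.

The map $\iota$ takes $e_s$, for a $\gamma$-tableau $s$, to $e_t$,
where $t$ is $s$ with a new first column $R-n+1,\ldots,R$. Hence
$S^\nu=\sum_{g\in G(R)}g\iota(S^\gamma)$. Each map $\pi g\iota$
commutes with $GL_n(K)$, since the determinant factors contributed by
$\iota$ and $\pi$ cancel. By fact~\ref{f:sw} it preserves $S^\gamma$.
Thus $\iota(S^\gamma)\subset S^\nu$ and $\pi(S^\nu)\subset S^\gamma$.
By adjointness, $\iota(P^\gamma)\subset P^\nu$ and
$\pi(P^\nu)\subset P^\gamma$, so that
$$
cP^\nu\subset P^\gamma\upa\subset P^\nu.
$$

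Suppose that the second inclusion is strict, and choose a maximal
submodule $V$ of $P^\nu$ containing $P^\gamma\upa$. Then
$P^\nu/V\cong D^\mu$, where $\mu\in\Lm_R^+$ by fact~\ref{f:dom}, and
$cD^\mu=0$. If $\mu_n>0$, then $c$ is a factor of $\kappa_t$ for a
$\mu$-tableau $t$ with first column $R-n+1,\ldots,R$, contrary
to~\eqref{eq:kappa} for $\mu$. So $\mu$ is degenerate, and $S^\nu/V$
is decomposable by Theorem~\ref{t:1}. This is impossible, because
$S^\nu$ has only one maximal submodule.
\end{proof}

The modules $S^\nu$ and $P^\nu$ and the operation $\upa$ commute with
extension of scalars, so the equality in Theorem~\ref{t:2} holds over
every field of characteristic $p$. For $\lm$ as in
Corollary~\ref{c:1} we obtain
$$
P^{\lm+((k-1)^n)}\upa=P^{\lm+(k^n)}
\qquad\text{for all }k>r+an-\lm_n.
$$
Thus all relations of the modules $D^{\lm+(k^n)}$ follow from finitely
many of them. By Section~\ref{s:ex}, this covers the two-part
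partitions and the partitions in the fundamental alcove.

\end{document}
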